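# ISOMORPHISM RIGIDITY OF POISSONIAN ID PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $X$ be a stationary infinitely divisible process without Gaussian part, of zero entropy, whose Lévy measure has a dissipative Cartesian square. The last condition holds, for instance, if $X$ is nonnegative with square summable covariances. We prove that a trajectory of $X$ determines the Poisson measure from which it is built. We also prove that any stationary infinitely divisible process isomorphic to $X$ has no Gaussian part and has a Lévy measure isomorphic to that of $X$, and that every direct product decomposition of $X$ comes from an invariant partition of its Lévy measure. These results hold under a more general condition, which covers processes driven by horocycle flows on convex cocompact surfaces. The main tool is an entropy inequality for arbitrarily coupled Poisson measures.

**1. Introduction.** A stationary process $\{X_n\}_{n\in\mathbb Z}$ is *infinitely divisible* (ID) when its law has convolution roots of every order, and *Poissonian* (IDp) when, in addition, it has no Gaussian part. Maruyama [11] attached to an IDp process a shift-invariant measure $Q$ on $\mathbb R^{\mathbb Z}$, its *Lévy measure*. He realized the process as a compensated sum of trajectories, or particles, drawn from a Poisson measure of intensity $Q$. The process is therefore a factor of the Poisson suspension over $Q$. Roy [16] used this to read ergodic properties of the process on $Q$, and to split the process into independent components along invariant sets of $Q$.

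Three questions ask how faithful this correspondence is.

1. Can the particles be recovered from their sum?
2. Is the dynamical system defined by $Q$ an isomorphism invariant of the process?
3. Does every decomposition of the process as a direct product come from an invariant partition of $Q$?

In general the answers are negative: a dissipative $Q$ gives a Bernoulli process [16], whose only invariant is entropy [13]. The positive results we know of rest on one of two hypotheses. The first is that the spectral type of the base is singular to its convolution powers. Under it, Roy [17] related the symmetries of a suspension to those of its base and, for simple spectrum, answered question 1; see also Parreau and Roy [14]. The second is a strong minimal self-joinings property of the base, under which Janvresse, Roy and de la Rue [7] described the ergodic self-joinings of the suspension. The first hypothesis excludes absolutely continuous spectrum, and the second requires all Cartesian powers of the base to be ergodic.

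Our main result answers the three questions positively for **every IDp process $X$ of zero entropy such that $Q\otimes Q$ is dissipative** (Theorems 5.1, 5.2 and 5.3). For question 2, nothing is assumed about the second process: *a stationary ID process is isomorphic to $X$ if and only if it is Poissonian and its Lévy measure is isomorphic to $Q$, and every isomorphism acts particle by particle.*

We actually work in a larger class, which we call *subcritical*. Two independent particles may meet $O(K_n)$ times in a window of length $n$, provided the process can be approximately described on this window with entropy $o(n/K_n)$. The case above is $K_n=1$.

The proof goes through joinings. Consider two Poisson measures $N$ and $N'$, coupled in any stationary way. If the entropy is small, knowing that a given particle belongs to $N'$ gives little information about $N$. This information is too small to bias the many particles of $N$ that meet the given one only a few times. So the conditioning can only *add* particles to $N$. Recurrence then shows that it adds at most one, and hence that $\mathbb E[N'\mid N]$ is an affine function of $N$. That this kind of affinity leads to rigidity is an idea of [17], where it comes from the spectral hypothesis. What is new here is that it follows from entropy.

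Section 2 fixes notation and defines subcriticality. Section 3 proves the entropy inequality, and Section 4 applies it to joinings. The main theorems are in Section 5, and examples are in Section 6. Section 7 shows that affinity with a positive operator always fails in positive entropy, and that zero entropy alone does not suffice for question 1.

**2. Poisson suspensions and ID processes.** A *base* $(\Omega,\mu,T)$ is an invertible measure preserving transformation of a standard $\sigma$-finite space. As in [16], *type $\mathbf{II}_\infty$* means that there is no absolutely continuous invariant probability. All spectral measures are then continuous ([16], Proposition 3.3). We refer to [1] for infinite ergodic theory, to [5] for joinings and entropy, and to [9] for Poisson measures.

2.1. *Chaos.* Let $N$ be a Poisson measure of intensity $\mu$. Moving all its points by $T$ defines the *Poisson suspension* $T_*$. Its $L^2$-space is the orthogonal sum of the chaoses $\{I_m(f)\}$, $m\ge0$. Here $I_m$ is the multiple integral, $f\in L^2(\mu^{\otimes m})$ is symmetric, and $\|I_m(f)\|_2^2=m!\|f\|_2^2$. We write $I=I_1$, so that $I(1_B)=N(B)-\mu(B)$.

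The exponential vectors $\mathcal E_h=\sum_m I_m(h^{\otimes m})/m!$ are total and depend continuously on $h\in L^2(\mu)$. They satisfy $\mathbb E[I_m(f)\mathcal E_h]=\int fh^{\otimes m}\,d\mu^{\otimes m}$. For bounded $h$ with support of finite measure,

$$\mathcal E_h=e^{-\int h\,d\mu}\prod_{x\in N}(1+h(x)).\tag{2.1}$$

A *self-joining* is a jointly stationary pair $(N,N')$ of such Poisson measures. Its *Markov operator* is $\Psi F=\mathbb E[F(N')\mid N]$.

2.2. *Maruyama's representation.* A stationary ID process can be realized as $Y=b+G+X$. Here $b$ is a constant and $G$ is a centered Gaussian process. The variable $X_n$ is the stochastic integral of the coordinate $x_n$ against an independent Poisson measure, whose intensity is the Lévy measure $Q$ ([11], or [16], Theorem 5.4). We have $Q\{0\}=0$ and $\int(x_0^2\wedge1)\,dQ<\infty$.

Let $\mathcal H_G$ be the closed complex span of the $G_n$. The $L^2$-space of this realization is the Fock space over $\mathcal H=\mathcal H_G\oplus L^2(Q)$, with exponential vectors $\mathcal E_{(\xi,g)}=e^{\xi-\mathbb E[\xi^2]/2}\mathcal E_g$. For a finitely supported real sequence $a$, put

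$$u_a(x)=e^{i\langle a,x\rangle}-1,\qquad h_a=(i\langle a,G\rangle,u_a)\in\mathcal H.$$

LEMMA 2.1. *We have $e^{i\langle a,Y\rangle}=c_a\mathcal E_{h_a}$ with $c_a\ne0$. The vectors $h_a$ are total in $\mathcal H$.*

PROOF. For the truncated integrals that define $X$, the identity is (2.1), and it passes to the limit.

Suppose that $(\xi,g)$ is orthogonal to all $h_a$. Since $h_{2a}-2h_a=(0,u_a^2)$ and, more generally, $h_{a+a'}-h_a-h_{a'}=(0,u_au_{a'})$, the function $g$ is orthogonal to
$$u_a(u_{a+c}-u_c)=u_a^2e^{i\langle c,x\rangle}\qquad\text{for every }c.$$
The finite complex measure $\bar gu_a^2Q$ thus has zero Fourier transform, and vanishes. Letting $a$ run through the rational sequences and using $Q\{0\}=0$, we get $g=0$. Then $\xi=0$. $\square$

2.3. *Subcriticality.* For a set $A$ of finite measure, let

$$M_n^A(x,y)=\#\{|t|<n:\ T^tx\in A,\ T^ty\in A\}.$$

DEFINITION 2.2. Let $K_n\geq1$. A base has *meeting rate* $O(K_n)$ if, for every $A$ of finite measure, the sequence $M_n^A/K_n$ is tight on $(A\times A,\mu\otimes\mu)$.

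It is enough to check this on a sequence of sets $A'$ increasing to $\Omega$. Indeed, by Hopf's ratio theorem, $\sup_nM_n^A/M_n^{A'}<\infty$ almost everywhere on $A'\times A'$. If $T\times T$ is dissipative, the meeting rate is $O(1)$. In general it can be estimated from

$$\int_{A\times A}M_n^A\,d\mu^{\otimes2}=\sum_{|t|<n}\mu(A\cap T^{-t}A)^2.\tag{2.2}$$

The next notion is a variant of slow entropy and of measure-theoretic complexity [8, 4]. We write $H$ for Shannon entropy.

DEFINITION 2.3. A probability preserving transformation $R$ has *complexity* $o(v_n)$ if the following holds. For all $\varphi\in L^2$ and $\varepsilon>0$, there are discrete random variables $J_n$, possibly on an enlarged probability space, with $H(J_n)=o(v_n)$ and

$$\limsup_n\frac1n\sum_{t=0}^{n-1}\big\|\varphi\circ R^t-\mathbb E[\varphi\circ R^t\mid J_n]\big\|_2\le\varepsilon .$$

The functions $\varphi$ with this property form a closed subspace, so it suffices to test a total family. The property passes to factors and to finite direct products.

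Zero entropy implies complexity $o(n)$: for finitely valued $\varphi$, take $J_n=(\varphi\circ R^t)_{0\le t<n}$. Conversely, an indicator $\varphi$ satisfies $H(\varphi\mid J)\le2\|\varphi-\mathbb E[\varphi\mid J]\|_2$. Hence complexity $o(n)$ implies zero entropy, and complexity $o(1)$ implies that the system is trivial.

DEFINITION 2.4. A Poisson suspension (resp. an IDp process) is *subcritical* if, for some sequence $K_n\ge1$, it has complexity $o(n/K_n)$ and its base (resp. its Lévy measure) has meeting rate $O(K_n)$.

Thus zero entropy and a dissipative square imply subcriticality.

LEMMA 2.5. (a) *Finite Cartesian powers of a subcritical suspension are subcritical suspensions.*

(b) *An IDp process given by the stochastic integrals of $f\circ T^n$ in a subcritical suspension is subcritical.*

(c) *The base of a subcritical suspension, and the Lévy measure of a subcritical process, are conservative and of type $\mathbf{II}_\infty$.*

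PROOF. (a) The $k$th power is the suspension over $k$ disjoint copies of the base. This union has the same meeting rate.

(b) The process is a factor of the suspension, and its Lévy measure is a factor of an invariant part of the base.

(c) If the type is not $\mathbf{II}_\infty$, there is an invariant set $A$ of finite positive measure. Then $M_n^A=2n-1$ on $A\times A$, so $n/K_n$ is bounded. The complexity is then $o(1)$ and the system is trivial, which is absurd.

Next, the entropy is zero. For a suspension this excludes a dissipative part, which would give a Bernoulli factor ([16], Theorem 4.8). For a process, write $X=X^B+X'$, with independent terms corresponding to the dissipative and conservative parts. The process $X^B$ is Bernoulli ([16], Theorem 5.7), hence disjoint from $X$, hence independent of $X$. The characteristic functions therefore satisfy both $|\widehat X|=|\widehat{X'}||\widehat{X^B}|$ and $|\widehat{X'}|=|\widehat X||\widehat{X^B}|$. They do not vanish, so $X^B$ is constant. $\square$

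**3. An entropy inequality.** The first lemma bounds the total information that a random variable carries about the individual particles.

LEMMA 3.1. *Let $N'$ be a Poisson measure of intensity $\mu$, and let $J$ be a discrete random variable with $p_j=\mathbb P(J=j)>0$. Let $\lambda_j$ be the $\mu$-density of $B\mapsto\mathbb E[N'(B)\mid J=j]$. For almost every $y$, $\mathbb P_y=\lambda_J(y)\mathbb P$ is a probability. Its relative entropy $D(y)$ with respect to $\mathbb P$ satisfies*
$$\int D\,d\mu\le H(J).$$

PROOF. We have $\sum_jp_j\lambda_j=1$, which gives the first assertion. If $g$ is bounded with support of finite measure, Jensen's inequality gives

$$\exp\int g\lambda_j\,d\mu\le\mathbb E\big[e^{\int g\,dN'}\mid J=j\big]\le p_j^{-1}\exp\int(e^g-1)\,d\mu .$$

Take $g=1_C\log\max(\lambda_j,\varepsilon)$, and let $\varepsilon\downarrow0$ and then $C\uparrow\Omega$. We obtain
$$\int(\lambda_j\log\lambda_j-\lambda_j+1)\,d\mu\le\log(1/p_j).$$
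Multiply by $p_j$ and sum over $j$. $\square$

The second lemma is a standard concentration bound (compare [20]).

LEMMA 3.2. *Let $N$ be Poisson with finite intensity $\rho$. Let $F$ be bounded, with $|F(\nu+\delta_x)-F(\nu)|\le w(x)\le1$ for all $\nu$ and $x$. Then*
$$\log\mathbb E e^{F(N)-\mathbb EF(N)}\le\int w^2d\rho.$$

PROOF. Write $N$ as a sum of independent Poisson measures $N_1,\dots,N_m$ of intensity $\rho/m$, and reveal them in turn. Given the past, the $i$th martingale increment of $F(N)$ has the form $V-\mathbb EV$, with $|V|\le\int w\,dN_i$. Moreover,

$$\log\mathbb Ee^{V-\mathbb EV}\le\mathbb E[e^{V}-1-V]\le\exp\Big(\frac1m\int(e^w-1)\,d\rho\Big)-1-\frac1m\int w\,d\rho .$$

Summing over $i$ and letting $m\to\infty$ gives the bound $\int(e^w-1-w)\,d\rho\le\int w^2d\rho$. $\square$

Now let $N$ and $N'$ be Poisson measures of intensity $\mu$, and let $J$ be a discrete random variable. The three are coupled arbitrarily. Fix a set $A$ of finite measure, a partition $A_1,\dots,A_d$ of $A$, and a set $B\subset A$ with $\mu(B)>0$. Put

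$$Z_t=\big(N(T^{-t}A_1),\dots,N(T^{-t}A_d)\big),$$

and let $\Pi$ be the common law of the $Z_t$ on $\mathbb N^d$. Define a probability $\beta_n$ on $\mathbb N^d$ by

$$\beta_n(\phi)=\frac1{n\mu(B)}\sum_{t=0}^{n-1}\mathbb E\Big[\mathbb E[N'(T^{-t}B)\mid J]\,\phi(Z_t)\Big].$$

PROPOSITION 3.3. *For every $K>0$ there is a probability $\kappa$ on $\mathbb N^d$ such that, for all $\phi:\mathbb N^d\to[0,1]$,*

$$\mu(B)\,\big|\beta_n(\phi)-(\Pi*\kappa)(\phi)\big|\le\frac{KH(J)}n+\int_{A\times A}\min\Big(\frac{M_n^A}K,1\Big)d\mu^{\otimes2}.$$

PROOF. Put
$$E(y)=\{0\le t<n:T^ty\in B\},\qquad W(x,y)=\#\{t\in E(y):T^tx\in A\},$$
and let $F_y=\sum_{t\in E(y)}\phi(Z_t)$. With the notation of Lemma 3.1,

$$n\mu(B)\beta_n(\phi)=\int\mathbb E_y[F_y]\,d\mu(y).$$

Fix $y$. Call $x$ *heavy* if $W(x,y)>K$, and *light* otherwise. Under $\mathbb P$, the heavy and light parts of $N$ are independent. Let $\bar F_y$ be the $\mathbb P$-conditional expectation of $F_y$ given the heavy part.

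Adding a point $x$ changes $F_y$ by at most $W(x,y)$, and $W(\cdot,y)$ vanishes outside a set of finite measure. Apply Lemma 3.2 to $\pm F_y/K$, conditionally on the heavy part. Together with the variational inequality $\mathbb E_yV\le D(y)+\log\mathbb Ee^V$, this gives

$$\big|\mathbb E_y[F_y-\bar F_y]\big|\le KD(y)+\frac1K\int_{W\le K}W(x,y)^2\,d\mu(x).\tag{3.1}$$

Let $Z_t^y$ be the contribution of the heavy points to $Z_t$. To compute $\bar F_y$, one adds to the heavy part the light part of an independent Poisson measure. If one adds that whole Poisson measure instead, the term indexed by $t$ changes in expectation by at most the measure of the heavy points in $T^{-t}A$. Hence, for every value of the heavy part,

$$\Big|\bar F_y-\sum_{t\in E(y)}(\Pi*\delta_{Z_t^y})(\phi)\Big|\le\int_{W>K}W(x,y)\,d\mu(x).\tag{3.2}$$

Since $\int\#E(y)\,d\mu(y)=n\mu(B)$, the formula

$$\kappa=\frac1{n\mu(B)}\int\sum_{t\in E(y)}\mathbb P_y(Z_t^y\in\cdot\,)\,d\mu(y)$$

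defines a probability. Integrating (3.1) and (3.2) over $y$, and using Lemma 3.1, we get

$$n\mu(B)\,|\beta_n(\phi)-(\Pi*\kappa)(\phi)|\le KH(J)+\iint W\min(W/K,1)\,d\mu\,d\mu .$$

Expand the first factor $W$ as $\sum_{t<n}1_A(T^tx)1_B(T^ty)$ and change variables in each term. Since $W(T^{-t}x,T^{-t}y)\le M_n^A(x,y)$ for $0\le t<n$, the result follows. $\square$

**4. Joinings of Poisson suspensions.** We write $\mathbb E_{\mathcal G}$ for the conditional expectation on a factor $\mathcal G$. An operator is called *positive* if it preserves nonnegative functions.

THEOREM 4.1. *Let the base be conservative, of type $\mathbf{II}_\infty$, with meeting rate $O(K_n)$. Let $\Psi$ be the Markov operator of a self-joining of its suspension. Assume that $\Psi=\Psi\mathbb E_{\mathcal G}$ for some factor $\mathcal G$ of complexity $o(n/K_n)$. Then there is a positive contraction $\gamma$ of $L^2(\mu)$, commuting with $T$, such that*
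$$\Psi I(g)=I(\gamma g)\qquad\text{for all }g\in L^2(\mu).$$
*In particular, this holds for every self-joining of a subcritical suspension.*

Recurrence is used only through the following lemma. Its proof adapts Weil's argument that a locally compact monothetic group is either compact or discrete.

LEMMA 4.2. *Let the base be conservative and of type $\mathbf{II}_\infty$. Let $\Lambda:\Omega^2\to[0,1]$ be symmetric and $T\times T$-invariant, with $\int\Lambda(x,y)\,d\mu(y)$ essentially bounded. Then $\Lambda=0$ almost everywhere.*

PROOF. By Schur's test, $\Lambda$ defines a bounded operator on $L^2(\mu)$. The vectors $g_x=\Lambda(x,\cdot)$ belong to $L^2(\mu)$ and satisfy $g_{Tx}=Ug_x$, where $Uf=f\circ T^{-1}$.

Suppose that $v\ne0$ is in the essential range of $x\mapsto g_x$. Put $\Omega_r(u)=\{x:\|g_x-u\|<r\}$ and $\varepsilon=\|v\|/4$. For each $r>0$, the sets $\Omega_r(U^nv)=T^n\Omega_r(v)$ all have the same positive measure. The set $\Omega_{2\varepsilon}(v)$ has finite measure, because $\Lambda v\ge\|v\|^2/2$ on it.

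Let $\mathcal R=\{n:\|U^nv-v\|<\varepsilon\}$. For $r\le\varepsilon$, a $2r$-separated subset of $\{U^nv:n\in\mathcal R\}$ gives disjoint sets $\Omega_r(U^nv)$ inside $\Omega_{2\varepsilon}(v)$. Thus $\{U^nv:n\in\mathcal R\}$ is totally bounded.

By conservativity, each $\Omega_r(v)$ meets itself at arbitrarily large times. So every $U^nv$ is a limit of vectors $U^kv$ with $k\geq1$. Consequently there are positive integers $k_1,\dots,k_p$ such that each $n\in\mathcal R$ satisfies $\|U^nv-U^{k_i}v\|<\varepsilon$ for some $i$, that is, $n-k_i\in\mathcal R$.

Since $0\in\mathcal R$, the set $\mathcal R$ has bounded gaps in the negative integers. On $\mathcal R$ we have $\langle U^nv,v\rangle\geq\|v\|^2/2$. By Wiener's lemma the spectral measure of $v$ has an atom, which contradicts type $\mathbf{II}_\infty$. $\square$

PROOF OF THEOREM 4.1. *Step 1: Conditioning only adds particles.* Fix $A_1,\dots,A_d$ and $B$ as in Section 3, and put $\beta(\phi)=\mathbb E[N'(B)\phi(Z_0)]/\mu(B)$. We claim that

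$$\beta=\Pi*\kappa\quad\text{for some probability }\kappa\text{ on }\mathbb N^d.\tag{4.1}$$

View $\mathcal G$ as a factor of $N'$, and let $\varphi_t=\mathbb E[N'(T^{-t}B)\mid\mathcal G]$. The assumption on $\Psi$ and stationarity give $\mu(B)\beta(\phi)=\mathbb E[\varphi_t\phi(Z_t)]$ for all $t$.

Take $J_n$ from Definition 2.3, applied to $\varphi_0$ and $\varepsilon$. Realize it conditionally independent of $(N,N')$ given $\mathcal G$. Then $\mathbb E[N'(T^{-t}B)\mid J_n]=\mathbb E[\varphi_t\mid J_n]$, so

$$\limsup_n\ \sup_{0\le\phi\le1}\mu(B)|\beta_n(\phi)-\beta(\phi)|\le\varepsilon .$$

Apply Proposition 3.3 with $K=LK_n$. The first error term tends to $0$ as $n\to\infty$. By tightness, the second is small uniformly in $n$ when $L$ is large. So $\beta$ is a limit in total variation of laws $\Pi*\kappa_i$. The $\kappa_i$ are tight, being stochastically dominated by these laws. Passing to a subsequence gives (4.1).

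*Step 2: Positivity.* Expand $\Psi I(g)=\sum_{m\ge1}I_m(\gamma_mg)/m!$. The operators $\gamma_m:L^2(\mu)\to L^2(\mu^{\otimes m})$ are bounded and equivariant. For $h=\sum s_l1_{A_l}$ with $s_l\ge0$, compute $\mathbb E[N'(B)\mathcal E_h(N)]$ in two ways, using (2.1) and (4.1):

$$\mu(B)+\sum_{m\ge1}\frac1{m!}\int h^{\otimes m}\,\gamma_m1_B\,d\mu^{\otimes m}=\mu(B)\int\prod_l(1+s_l)^{k_l}\,d\kappa(k).$$

Comparing coefficients, we find, for $m=m_1+\dots+m_d\geq1$,

$$\int_{A_1^{m_1}\times\dots\times A_d^{m_d}}\gamma_m1_B\,d\mu^{\otimes m}=\mu(B)\int\prod_lk_l(k_l-1)\cdots(k_l-m_l+1)\,d\kappa(k).\tag{4.2}$$

The right-hand side is nonnegative and the sets are arbitrary, so every $\gamma_m$ is positive. Hence there are measures $\Gamma_m$ on $\Omega^m\times\Omega$ with
$$\int f\otimes g\,d\Gamma_m=\langle f,\gamma_mg\rangle$$
for nonnegative square integrable $f$ and $g$. They are invariant under the diagonal action of $T$, and symmetric in the first $m$ variables.

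*Step 3: $\Gamma_2=0$.* Suppose that the restriction $\tau$ of $\Gamma_2$ to $A^3$ is nonzero, where $\mu(A)<\infty$. Denote the variables by $(x_1,x_2,y)$.

Let $C,B\subset A$. Use (4.2) with the partition $\{C,A\setminus C\}$, and put $j=k_1+k_2-1$. The numbers $\Gamma_m(C\times A^{m-1}\times B)/\mu(B)$, for $m=1,2,3$, are then the $\kappa$-means of $k_1$, $k_1j$ and $k_1j(j-1)$. For integers $j\ge0$ and $L\ge1$ we have $j\le L+j(j-1)/L$. Therefore

$$\Gamma_2(C\times A\times B)\le L\,\Gamma_1(C\times B)+L^{-1}\Gamma_3(C\times A^2\times B).$$

This inequality between finite measures extends from rectangles to all measurable subsets of $A^2$. Letting $L\to\infty$ shows that the $(x_i,y)$-marginals of $\tau$ are absolutely continuous with respect to $\Gamma_1$.

Fix $n$. For $0\le s<n$ and a tuple $\mathbf z$ of points, let $S_s(\mathbf z)$ be the number of times $t\in[-s,n-s)$ at which $T^t$ maps all the points of $\mathbf z$ into $A$. By invariance of $\Gamma_m$,

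$$\frac1n\sum_{s=0}^{n-1}\int_{A^{m+1}}\frac{\sqrt{S_s(\mathbf x)S_s(y)}}{S_s(\mathbf x,y)}\,d\Gamma_m\le\frac1n\int\sqrt{S_0(\mathbf x)S_0(y)}\,d\Gamma_m\le\|\gamma_m\|\,\mu(A)^{(m+1)/2}.$$

The last step uses $\|\sqrt{S_0}\|_2^2=n\mu(A)^m$ on $\Omega^m$. For $m=1$, the integrand on the left is at least $\sqrt{S_s(x)/S_s(y)}$. For $m=2$, it is at least $\sqrt{S_s(y)/S_s(x_1,x_2)}$.

Now choose $s$ uniformly, and $(x_1,x_2,y)$ according to $\tau$. By these bounds and the absolute continuity above, the ratios $S_s(x_i)/S_s(y)$ and $S_s(y)/S_s(x_1,x_2)$ are tight, uniformly in $n$. So are their products. With the convention $0/0=0$, the functions

$$\Lambda_n(x_1,x_2)=\frac1n\sum_{s=0}^{n-1}\frac{S_s(x_1,x_2)}{\max(S_s(x_1),S_s(x_2))}$$

therefore satisfy, for some $c>0$ and all $n$,

$$\int_{A^2}\Lambda_n\,\gamma_21_A\,d\mu^{\otimes2}=\int\Lambda_n\,d\tau\ge c.$$

They are symmetric, take values in $[0,1]$, and satisfy
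$$|\Lambda_n\circ(T\times T)-\Lambda_n|\le\frac1n,\qquad\int\Lambda_n(x_1,x_2)\,d\mu(x_2)\le\mu(A).$$
Any weak-$*$ limit point in $L^\infty(\mu^{\otimes2})$ is then a nonzero function satisfying the hypotheses of Lemma 4.2. This is a contradiction.

*Step 4.* By (4.2) and Step 3, every $\kappa$ is carried by $\{k_1+\dots+k_d\le1\}$. By (4.2) again, $\gamma_m=0$ for all $m\ge2$. Take $\gamma=\gamma_1$. The last assertion of the theorem follows from Lemma 2.5(c), with $\mathcal G$ the whole $\sigma$-field. $\square$

COROLLARY 4.3. *Let $N^0,N^1,\dots,N^k$ be jointly stationary copies of a subcritical suspension, with $N^1,\dots,N^k$ independent. For $g\in L^2(\mu)$, the conditional expectation of $I(g)(N^0)$ given $N^1,\dots,N^k$ has the form $\sum_{j=1}^kI(g_j)(N^j)$.*

PROOF. Complete $N^0$ with $k-1$ further independent copies. Apply Theorem 4.1 to the resulting self-joining of the $k$th Cartesian power, which is subcritical by Lemma 2.5(a). $\square$

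**5. Rigidity of IDp processes.**

5.1. *Recovering the particles.*

THEOREM 5.1. *Let $X$ be a subcritical IDp process. In Maruyama's representation, the Poisson measure is a measurable function of $X$. Thus $X$ is isomorphic to the Poisson suspension over its Lévy measure, and this suspension is subcritical.*

PROOF. Let $\mathcal G$ be the factor generated by $X$. The projection $\mathbb E_{\mathcal G}$ is the Markov operator of the relatively independent self-joining over $\mathcal G$. By Lemma 2.5(c) and Theorem 4.1, it preserves the first chaos. Being self-adjoint, it commutes with the projection onto the first chaos.

Apply this to the $\mathcal G$-measurable function $e^{i\langle a,X\rangle}=c_a\mathcal E_{u_a}$. We find that $I(u_a)$ is $\mathcal G$-measurable. The $u_a$ are total by Lemma 2.1, so every $N(B)$ is $\mathcal G$-measurable. $\square$

5.2. *The Lévy measure is a complete invariant.*

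THEOREM 5.2. *Let $X$ be a subcritical IDp process, with Lévy measure $Q$ and Poisson measure $N$. Let $Y$ be any stationary ID process, with Lévy measure $Q'$ and Poisson measure $M$.*

*Then $X$ and $Y$ are isomorphic if and only if $Y$ has no Gaussian part and the shifts on $(\mathbb R^{\mathbb Z},Q')$ and $(\mathbb R^{\mathbb Z},Q)$ are isomorphic. Every isomorphism from $Y$ to $X$ is given by $N=M\circ\pi^{-1}$, for an isomorphism $\pi$ from $Q'$ to $Q$.*

The proof compares $Y$ with a superposition of thinned copies of itself. These are Poissonian joinings in the sense of [3, 17], and a related use of divisibility appears in [10].

PROOF. Suppose that $Y$ is Poissonian and that $Q'$ is isomorphic to $Q$. The two suspensions are isomorphic, and they are subcritical by Theorem 5.1. By Lemma 2.5(b) and Theorem 5.1, $Y$ generates its suspension. So $Y$ is isomorphic to $X$.

Conversely, realize $Y$ from $(G,M)$ as in Section 2.2, with $\mathcal H=\mathcal H_G\oplus L^2(Q')$. By Theorem 5.1, an isomorphism makes $N$ an equivariant function of $Y$, with $\sigma(N)=\sigma(Y)$. Fix $B$ with $Q(B)<\infty$, and put $F=N(B)-Q(B)$. The chaos expansion of $F$ over $\mathcal H$ reads

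$$\mathbb E[F\mathcal E_h]=\sum_{m\ge1}\frac1{m!}f_m(h,\dots,h),$$

where the $f_m$ are bounded symmetric multilinear forms. We first show that $f_k=0$ for every $k\ge2$.

Let $(G^j,M^j)$, $1\le j\le k$, be independent copies of $(G,M)$, and let $0<s_j<1/k$. Build one more copy $(G^0,M^0)$ as follows.

- Put $G^0=\sum s_jG^j+(1-\sum s_j^2)^{1/2}\widetilde G$, where $\widetilde G$ is an independent copy of $G$.
- To form $M^0$, keep each point of $M^j$ independently with probability $s_j$, and add an independent Poisson measure of intensity $(1-\sum s_j)Q'$.

The family is jointly stationary. Superscripts will indicate the copy on which a function is evaluated. The conditional expectation of $\mathcal E^0_u$ given the copies $1,\dots,k$ is $\prod_j\mathcal E^j_{s_ju}$. Testing against exponential vectors, we deduce that

$$\mathbb E\Big[\prod_{j=1}^k\mathcal E^j_{v_j}\ \Big|\ G^0,M^0\Big]=\mathcal E^0_{\sum s_jv_j}\qquad(v_j\in\mathcal H).\tag{5.1}$$

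Take $v_j=h_{a_j}$. By Lemma 2.1, $\mathcal E^j_{v_j}-1$ is a centered function of $Y^j$, hence of $N^j$. By Corollary 4.3, the conditional expectation of $F^0$ given $N^1,\dots,N^k$ is a sum of functions of one $N^j$ each. As $k\ge2$, it is orthogonal to $\prod_j(\mathcal E^j_{v_j}-1)$. By (5.1), this says that

$$\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\,\mathbb E\big[F\,\mathcal E_{\sum_{j\in S}s_jv_j}\big]=0 .$$

The left-hand side is an entire function of $(s_1,\dots,s_k)$. Its coefficient of $s_1\cdots s_k$ is $f_k(h_{a_1},\dots,h_{a_k})$. The $h_a$ are total, so $f_k=0$.

Therefore $F=\xi+I(g)(M)$, with real $\xi\in\mathcal H_G$ and real $g\in L^2(Q')$. But $F$ is a centered Poisson variable. Uniqueness in the Lévy–Khintchine formula gives $\xi=0$ and $g=1_{B'}$, with $Q'(B')=Q(B)$. Hence $N(B)=M(B')$.

The map $1_B\mapsto1_{B'}$ extends to an equivariant isometry $\theta:L^2(Q)\to L^2(Q')$. By (2.1), $\mathcal E_g(N)=\mathcal E_{\theta g}(M)$ for simple $g$. So the first-chaos component over $\mathcal H$ of any square integrable function of $N$ lies in the range of $\theta$. Since $\sigma(N)=\sigma(Y)$, this range contains all the $h_a$.

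By Lemma 2.1, $\mathcal H_G=\{0\}$ and $\theta$ is onto. Thus $B\mapsto B'$ is an equivariant isomorphism of measure algebras. The spaces being standard, it is induced by a point isomorphism $\pi$. $\square$

REMARK. The same proof, with arbitrary $v_j$, shows that every isomorphism between a subcritical suspension and any other Poisson suspension is induced by an isomorphism of the bases. In particular, the centralizer of a subcritical suspension is that of its base.

5.3. *Factorizations.* The factorization in [16] is obtained by cutting the Lévy measure along invariant sets. In the subcritical case, no other direct product decomposition exists.

THEOREM 5.3. *Let $\mathcal G_1$ and $\mathcal G_2$ be independent factors that together generate a subcritical suspension, or a subcritical IDp process. Then the base, or the Lévy measure, has an invariant partition $\{\Omega_1,\Omega_2\}$ such that $\mathcal G_i=\sigma(N|_{\Omega_i})$. In particular, if the base or the Lévy measure is ergodic, the system is not a nontrivial direct product.*

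PROOF. By Theorem 5.1 it suffices to treat a suspension. Take independent copies $N^1$ and $N^2$. Let $N^0$ be the copy whose $\mathcal G_i$-coordinate is that of $N^i$, for $i=1,2$. By Corollary 4.3, $I(g)(N^0)$ is the sum of a centered function of $N^1$ and a centered function of $N^2$. Conditioning on each copy identifies these two functions, and gives

$$I(g)=\mathbb E_{\mathcal G_1}I(g)+\mathbb E_{\mathcal G_2}I(g).$$

By Theorem 4.1, $\mathbb E_{\mathcal G_i}I(g)=I(p_ig)$, where $p_i$ is a positive projection commuting with $T$. Since $p_1+p_2$ is the identity, $0\le p_ig\le g$ for $g\ge0$. So $p_i$ is multiplication by the indicator of an invariant set $\Omega_i$, and $\mathcal G_i\supset\sigma(N|_{\Omega_i})$.

Finally, let $F\in L^2(\mathcal G_1)$ be orthogonal to all functions of $N|_{\Omega_1}$. By independence, it is orthogonal to all products $F_1(N|_{\Omega_1})F_2(N|_{\Omega_2})$, so $F=0$. The same argument applies to $\mathcal G_2$. $\square$

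**6. Examples.**

6.1. *Square summable dependence.*

PROPOSITION 6.1. *An IDp process of zero entropy is subcritical if*

$$\sum_nQ(|x_0|>\varepsilon,\ |x_n|>\varepsilon)^2<\infty\qquad\text{for all }\varepsilon>0 .$$

*This condition holds in the following cases:*

- *$X$ is nonnegative and square integrable, with $\sum_n\operatorname{Cov}(X_0,X_n)^2<\infty$;*
- *$X$ is symmetric $\alpha$-stable, with kernels $f_n$ and control measure $m$, and $\sum_n\big(\int\min(|f_0|,|f_n|)^\alpha dm\big)^2<\infty$.*

PROOF. Apply (2.2) to the sets $A=\{\max_{|i|\le1/\varepsilon}|x_i|>\varepsilon\}$. The meeting rate is then $O(1)$.

In the first case, $Q(x_0>\varepsilon,x_n>\varepsilon)\le\varepsilon^{-2}\int x_0x_n\,dQ=\varepsilon^{-2}\operatorname{Cov}(X_0,X_n)$. In the second, $Q(|x_0|>\varepsilon,|x_n|>\varepsilon)$ is a constant multiple of $\varepsilon^{-\alpha}\int\min(|f_0|,|f_n|)^\alpha dm$. $\square$

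Suspensions of rank-one transformations have zero entropy [6]. They are therefore subcritical whenever the base has a dissipative square, as the Sidon constructions of Ryzhikov [18] do.

6.2. *Polynomial complexity.*

PROPOSITION 6.2. *Let $0<\delta<1$. Assume that:*

(i) *$\mu(A\cap T^{-t}A)=O(t^{\delta-1})$ as $t\to+\infty$, for each $A$ in a sequence of sets of finite measure increasing to $\Omega$;*

(ii) *for each $g$ in a dense set of real functions in $L^2(\mu)$, there are families $\alpha_n$ of $n^{O(1)}$ disjoint sets, of total measure $O(n^{1-\delta})$, such that*
$$\max_{0\le t<n}\operatorname{dist}_{L^2}\big(g\circ T^t,\ \operatorname{span}\{1_C:C\in\alpha_n\}\big)\to0 .$$

*Then the suspension is subcritical.*

PROOF. By (2.2), the meeting rate is $O(K_n)$ with $K_n=\sum_{t=1}^nt^{2\delta-2}$.

The functions $e^{iI(g)}$ are total, and $\|e^{iI(g)}-e^{iI(g')}\|_2\le\|g-g'\|_2$ for real $g,g'$. So in Definition 2.3 we may take $J_n=(N(C))_{C\in\alpha_n}$. This variable is described by the total number of points and the cell of each point. Hence $H(J_n)=O(n^{1-\delta}\log n)$, which is $o(n/K_n)$. $\square$

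6.3. *Horocycle flows.* Consider a nonelementary convex cocompact hyperbolic surface of infinite area, with critical exponent $\delta\in(0,1)$. Let $\mathsf g_s$ and $\mathsf h_t$ be its geodesic and stable horocycle flows, so that $\mathsf g_s\mathsf h_t=\mathsf h_{te^{-s}}\mathsf g_s$. Let $\Omega$ be the set of unit vectors pointing to the limit set, and let $\mu$ be the $\mathsf h$-invariant Burger–Roblin measure on $\Omega$.

We use three classical facts [2, 15, 12], valid for every compact $A\subset\Omega$.

- $\mu(\mathsf g_sE)=e^{-(1-\delta)s}\mu(E)$ for measurable $E$.
- The set $\bigcup_{s\ge0}\mathsf g_sA$ is relatively compact.
- $\int_{-r}^r1_A(\mathsf h_tx)\,dt=O(r^\delta)$, uniformly for $x\in A$ and $r\ge1$.

The third follows from Sullivan's shadow lemma [19]. Indeed, horocyclic arcs of radius $r$ centered in the nonwandering set of the geodesic flow have Patterson–Sullivan measure comparable to $r^\delta$. Moreover, $A$ lies within bounded horocyclic distance of that set.

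PROPOSITION 6.3. *The Poisson suspension over $(\Omega,\mu,\mathsf h_1)$ is subcritical.*

PROOF. For (i), put $A'=\bigcup_{0\le s\le1}\mathsf g_sA$. For $0\le s\le1$,
$$\mathsf g_s(A\cap\mathsf h_{-t}A)\subset A'\cap\mathsf h_{-te^{-s}}A'.$$
So $\mu(A\cap\mathsf h_{-t}A)\le e\,\mu(A'\cap\mathsf h_{-u}A')$ for all $u\in[t/e,t]$. Average over $u$ and use the third fact.

For (ii), let $g$ be Lipschitz with support in a compact set $A$. Put $D_n=\bigcup_{|t|\le n}\mathsf h_tA$. The sets $\mathsf g_{\log n}D_n$ stay in a fixed compact set, so $\mu(D_n)=O(n^{1-\delta})$. Also, $D_n$ lies in a ball of radius $O(\log n)$, so it can be cut into $n^{O(1)}$ pieces of diameter at most $n^{-3}$. For $|t|\le n$, the function $g\circ\mathsf h_t$ is $O(n^2)$-Lipschitz. The $L^2$-error in (ii) is therefore $O(n^{-1}n^{(1-\delta)/2})$. $\square$

Hypotheses (i) and (ii) are preserved when the base is multiplied by the identity on a $\sigma$-finite space of jump sizes. By Lemma 2.5(b), Section 5 then applies to all symmetric stable processes $X_n=\int f\circ\mathsf h_n\,dM$, where $M$ is a stable random measure with control measure $\mu$.

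For $\delta<1/2$, hypothesis (i) makes the correlations square summable. The spectral type $\sigma$ of the base is then absolutely continuous, so $\sigma\ll\sigma^{*3}$. These suspensions are rigid in the sense of Section 5, although the spectral hypothesis of [17] fails for them.

**7. The role of the hypotheses.**

7.1. *Entropy.*

PROPOSITION 7.1. *A Poisson suspension of positive entropy has a self-joining with $\operatorname{Cov}(N(B),N'(B))<0$ for some $B$. Consequently, if $T\times T$ is dissipative, the following are equivalent:*

(a) *the suspension has zero entropy;*

(b) *every self-joining acts on the first chaos by a positive operator of $L^2(\mu)$;*

(c) *$\operatorname{Cov}(N(A),N'(B))\ge0$ for every self-joining and all $A$, $B$ of finite measure.*

PROOF. The Pinsker factor is proper, so some process $V_t=N(T^{-t}B)$ has positive entropy. Apply to $V_t$ the randomized quantile transform of its conditional law given $(V_s)_{s<t}$. This gives an i.i.d. standard Gaussian sequence $\xi$, jointly stationary with $N$.

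Given the past, $V_0$ is a nondecreasing function of $\xi_0$, and it is nonconstant with positive probability. So $\mathbb E[V_0\xi_0]>0$. The Wiener chaos expansion $\mathbb E[V_0\mid\xi]-\mu(B)=\sum_{m\ge1}F_m$ therefore has $F_1\ne0$.

Let $\xi'=-\rho\xi+(1-\rho^2)^{1/2}\widetilde\xi$, where $\widetilde\xi$ is an independent copy of $\xi$. Attach $N$ to $\xi$ and $N'$ to $\xi'$, conditionally independently. Then
$$\operatorname{Cov}(N(B),N'(B))=\sum_m(-\rho)^m\|F_m\|_2^2,$$
which is negative for small $\rho>0$. This proves that (c) implies (a). Theorem 4.1 shows that (a) implies (b), and (b) clearly implies (c). $\square$

7.2. *Meetings.*

PROPOSITION 7.2. *There is an ergodic IDp process of zero entropy that does not determine its Poisson measure.*

PROOF. Consider the odometer group whose $j$th digit, $j\ge1$, ranges over $\{0,\dots,2^{j+1}-1\}$. Let

$$A=\{x:x_j\le1\text{ for all }j\},\qquad A'=\{\zeta:\zeta_j<2^j\text{ for all }j\}.$$

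Extend the uniform product probabilities on $A$ and $A'$ to measures $\mu$ on $A+\mathbb Z$ and $\mu'$ on $A'+\mathbb Z$, invariant under adding $1$. These are rank-one systems of infinite measure. Their suspensions, at any intensity, are weakly mixing [16] and have zero entropy [6].

Take a Poisson measure of intensity $\mu'$. To each of its points $\zeta$, attach an independent Poisson cloud $C_\zeta$ of intensity $1_{A'}(\zeta-x)\,d\mu(x)$. Put

$$X_n=\sum_\zeta C_\zeta(A-n).$$

For $x\in A$ we have $\mu'(A'+x)\le\prod_j(1+2^{-j})$. So $X$ is a well defined, integrable, stationary IDp process. Its particles are the nonzero sequences $(C_\zeta(A-n))_n$.

Given the $\zeta$'s, the union $C$ of the clouds is Poisson with intensity $\ell\mu$, where $\ell(x)$ is the number of $\zeta$'s in $A'+x$. It can be obtained from an independent Poisson measure of intensity $\mu\otimes\mathrm{Leb}$ on $(A+\mathbb Z)\times\mathbb R_+$, by keeping the points under the graph of $\ell$. Thus $X$ is a factor of a countable product of the suspensions above. It is therefore ergodic and has zero entropy.

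Given the $\zeta$'s and $C$, which determine $X$, each point $x$ of $C$ is assigned independently and uniformly to one of the $\zeta$'s in $A'+x$. The set $\{\zeta:1\le\zeta_j<2^j\text{ for all }j\}$ has positive measure, and it is contained in $A'+x$ for every $x\in A$. With positive probability, it contains two of the $\zeta$'s and $C(A)=2$. On this event, the number of particles with a nonzero coordinate at time $0$ takes each of the values $1$ and $2$ with positive conditional probability. So this number is not a function of $X$. $\square$

**8. Conclusion.** For subcritical IDp processes, Maruyama's representation is an isomorphism, and classifying the processes is the same problem as classifying their Lévy measures. The example of Section 7.2 is built from odometers. We do not know whether the conclusions of Section 5 hold for every *mixing* IDp process of zero entropy. Our method does not reach that case, since Proposition 3.3 gives no information once the product of the entropy and the meeting rate is of order $n$.

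## REFERENCES

[1] AARONSON, J. (1997). *An Introduction to Infinite Ergodic Theory*. Amer. Math. Soc., Providence, RI.

[2] BURGER, M. (1990). Horocycle flow on geometrically finite surfaces. *Duke Math. J.* **61** 779–803.

[3] DERRIENNIC, Y., FRĄCZEK, K., LEMAŃCZYK, M. and PARREAU, F. (2008). Ergodic automorphisms whose weak closure of off-diagonal measures consists of ergodic self-joinings. *Colloq. Math.* **110** 81–115.

[4] FERENCZI, S. (1997). Measure-theoretic complexity of ergodic systems. *Israel J. Math.* **100** 189–207.

[5] GLASNER, E. (2003). *Ergodic Theory via Joinings*. Amer. Math. Soc., Providence, RI.

[6] JANVRESSE, É., MEYEROVITCH, T., ROY, E. and DE LA RUE, T. (2010). Poisson suspensions and entropy for infinite transformations. *Trans. Amer. Math. Soc.* **362** 3069–3094.

[7] JANVRESSE, É., ROY, E. and DE LA RUE, T. (2017). Poisson suspensions and SuShis. *Ann. Sci. Éc. Norm. Supér.* **50** 1301–1334.

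[8] KATOK, A. and THOUVENOT, J.-P. (1997). Slow entropy type invariants and smooth realization of commuting measure-preserving transformations. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 323–338.

[9] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[10] LEMAŃCZYK, M., PARREAU, F. and ROY, E. (2011). Joining primeness and disjointness from infinitely divisible systems. *Proc. Amer. Math. Soc.* **139** 185–199.

[11] MARUYAMA, G. (1970). Infinitely divisible processes. *Theory Probab. Appl.* **15** 1–22.

[12] MAUCOURANT, F. and SCHAPIRA, B. (2014). Distribution of orbits in $\mathbb R^2$ of a finitely generated group of $\mathrm{SL}(2,\mathbb R)$. *Amer. J. Math.* **136** 1497–1542.

[13] ORNSTEIN, D. S. (1974). *Ergodic Theory, Randomness, and Dynamical Systems*. Yale Univ. Press.

[14] PARREAU, F. and ROY, E. (2015). Prime Poisson suspensions. *Ergodic Theory Dynam. Systems* **35** 2216–2230.

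[15] ROBLIN, T. (2003). Ergodicité et équidistribution en courbure négative. *Mém. Soc. Math. Fr.* **95**.

[16] ROY, E. (2007). Ergodic properties of Poissonian ID processes. *Ann. Probab.* **35** 551–576.

[17] ROY, E. (2009). Poisson suspensions and infinite ergodic theory. *Ergodic Theory Dynam. Systems* **29** 667–683.

[18] RYZHIKOV, V. V. (2024). Polynomial rigidity and the spectra of Sidon automorphisms. *Sb. Math.* **215** 993–1006.

[19] SULLIVAN, D. (1979). The density at infinity of a discrete group of hyperbolic motions. *Publ. Math. Inst. Hautes Études Sci.* **50** 171–202.

[20] WU, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. *Probab. Theory Related Fields* **118** 427–438.
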